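\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Composably secure time-frequency quantum key distribution with finite detector range and an untrusted source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entanglement-based time-frequency quantum key distribution (TFQKD) with detectors of finite range is composably secure against arbitrary attacks at finite block size. Earlier finite-size proofs discard photons that fall outside the range, which an eavesdropper can exploit, and the known repair for entangled sources reaches about 2\,km. We show that a one-sided condition closes this loophole: on every single-photon mode, the sensitivity of a passive receiver's frequency arm must be at most a known multiple of that of its timing arm. For a spectrometer of finite response time this is achieved by gating the detectors, and it extends automatically to any number of photons. The resulting key length is explicit and loss tolerant. It needs no trusted source, decoy states or photon-number cutoff, and a family of attacks matches it asymptotically. With the device parameters of Walk, Barrett and Nunn it gives key at 140\,km from $10^9$ pulses, where they required $10^{11}$, and at 220\,km from $10^{11}$ pulses.
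\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant parties create a key whose secrecy follows from physical law \cite{BB84,Ekert}. For the guarantee to be usable, it should be composable and should hold for a finite number of signals against any attack \cite{PR}. It should also cover the response of the detectors to whatever light an eavesdropper chooses to send.

Time-frequency QKD (TFQKD) encodes the key in the arrival time of a photon and tests for eavesdropping in frequency \cite{Qi,Nunn,Mower}. Like a qubit protocol it copes with loss by postselecting on detections, and like a continuous variable protocol it can carry several bits per detection. Walk, Barrett and Nunn \cite{WBN} and, independently, Niu \emph{et al.}\ \cite{Niu} gave finite-size proofs against general attacks. Both combine the uncertainty relation of Ref.~\cite{Furrer} with decoy states from a trusted source.

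These proofs leave open the measurement range loophole \cite{Qi,Nunn}, as Ref.~\cite{WBN} points out. If Eve measures the arrival time very precisely, the photon's spectrum becomes much wider than Bob's spectrometer. The photon still contributes to the key, but it vanishes from the test data. Bourassa and Lo \cite{BL} derived an uncertainty relation that accounts for this. It has to treat channel loss as a possible range attack, so the key disappears at about 2\,km even with a partly characterised source, and they found an untrusted source to be impractical. They also observed that no filter can confine a photon to both a time window and a frequency window.

Later work has addressed parts of the problem. The closest is that of Grasselli \emph{et al.}\ \cite{Grasselli}, who measure the basis dependence of the detection probability using a fast tunable beam splitter with seven settings. Their proof is for a prepare-and-measure protocol, in the asymptotic limit and under collective attacks. There are also proofs for mismatched detectors and passive receivers, several at finite size \cite{Fung,Tupkary,Wang,Kato,Kawakami,Ivchenko}. These concern qubit encodings with efficiencies that are known or lie in known ranges, whereas in TFQKD the test efficiency falls to zero on modes that Eve is free to use. Recent composable proofs for high-dimensional entanglement \cite{KH,Chang} work in a fixed finite dimension.

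Here we close the loophole at finite size, against arbitrary attacks and without losing loss tolerance. To our knowledge no earlier proof for TFQKD does all three. The main observation is that the two measurements do not need a common range. It is enough that the single-photon click operators of the test and key arms obey $L\le\lambda K$ for a known $\lambda$. We show how to meet this condition with passive optics, and that it implies the same inequality for every photon number. Missing test clicks can then be counted and charged to Eve, while photons lost from both arms cost nothing. Compared with Ref.~\cite{WBN}, we also remove all assumptions about the source, including the bound on the tails of its state, and the statistical correction no longer grows linearly with the number of bins.

Several ingredients are borrowed. The idea of measuring the mismatch comes from Ref.~\cite{Grasselli}, and our treatment of Bob's missing outcomes parallels one-sided device-independent QKD \cite{Branciard}. We use the R\'enyi hashing bound of Dupuis \cite{Dupuis}. Writing the key length as a sum of scores follows quantum probability estimation \cite{ZFK} and its adaptation to QKD by van Himbeeck and Brown and by Arqand, Hahn and Tan (see Ref.~\cite{AHT}).

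\section{Security Proof}

\subsection{Generic protocol}

Each party has a beam splitter feeding a \emph{key arm}, which measures arrival time, and a \emph{test arm}, which measures frequency. Each arm has finitely many bins. We write $\log$ for the logarithm to base 2.

\begin{enumerate}
\item Transmission and measurement: A source, which may belong to Eve, sends light to Alice and Bob during $N$ time frames. A party's result in a frame is $\sK$ if the key arm clicks, whatever the test arm does. It is $\sT$ if only the test arm clicks, and $\varnothing$ otherwise. The results $\sK$ and $\sT$ carry a bin label. A lone click supplies its own label, and multiple clicks are resolved by any fixed, possibly random, rule. Alice's key label is $z$, and the test labels of Alice and Bob are $x$ and $y$.

\item Parameter estimation: After the last frame, both parties announce all results and all test labels over an authenticated channel. The announcements for frame $i$ form the \emph{entry} $v_i$ of the \emph{record} $\bv$. We write pairs of results with Alice's first. The labels in the $\sK\sK$ frames form the raw keys. The $\sK\sT$ frames, which sifting normally removes, will enter the key length.

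\item Reconciliation: Alice sends a syndrome of $l_{\rm EC}$ bits, where $l_{\rm EC}$ is an agreed function of $\bv$. She then sends a two-universal hash of her raw key of length $\lceil\log(1/\epsilon_c)\rceil$. The protocol aborts if Bob's corrected string has a different hash.

\item Privacy amplification: They compute a length $\ell(\bv)$ and abort if $\ell\le0$. Otherwise they hash to $\ell$ bits with a public random function $f$ under which distinct strings collide with probability exactly $2^{-\ell}$. A random Toeplitz matrix has this property.
\end{enumerate}

\subsection{Composable security}

We use the standard criterion for keys of variable length \cite{PR}.

\begin{Definition}
Let $\rho^{(\ell)}_{S_AE}$ be the subnormalised state of Alice's key and of Eve, who holds the transcript, on the event that the key has length $\ell$. Let $\tau_\ell$ be the uniform state of $\ell$ bits. The protocol is $\epsilon_c$-correct if $\Pr[S_A\ne S_B]\le\epsilon_c$, and $\epsilon_s$-secret if
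\begin{equation}
\Delta:=\frac12\sum_{\ell\ge1}\big\|\rho^{(\ell)}_{S_AE}-\tau_\ell\otimes\rho^{(\ell)}_E\big\|_1\le\epsilon_s .
\end{equation}
If both hold for every attack, it is $(\epsilon_c+\epsilon_s)$-secure.
\end{Definition}

The hash in step 3 gives correctness, so only secrecy remains. Fix $\beta\in(0,\frac12]$ and put $\alpha=1/(1-\beta)$. Let $\rho=\{\rho_z\}$ be a subnormalised classical-quantum state with $E$ finite dimensional. For a density operator $\sigma$ whose support contains that of every $\rho_z$, define
\begin{equation}
\mathcal N_\sigma(\rho)=\Big(\sum_z\|\sigma^{-\beta/2}\rho_z\sigma^{-\beta/2}\|_\alpha^\alpha\Big)^{1/\alpha},
\end{equation}
where $\|\cdot\|_\alpha$ is the Schatten norm. For normalised states, $-\beta^{-1}\log\mathcal N_\sigma$ is a sandwiched R\'enyi conditional entropy.

\begin{Lemma}[Dupuis \cite{Dupuis}]\label{hash}
For $f$ as in step 4,
\begin{equation}
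\mathbb E_f\,\tfrac12\|\rho_{f(Z)E}-\tau_\ell\otimes\rho_E\|_1\le2^{\beta\ell}\mathcal N_\sigma(\rho).
\end{equation}
\end{Lemma}

\begin{proof}
We recall the argument to fix the normalisation. Let $[\cdot]$ denote an indicator, and map a family of operators $X_z$ to $X'_{f,o}=\sum_z([f(z)=o]-2^{-\ell})X_z$. Then $\mathbb E_f\sum_o\|X'_{f,o}\|_1\le2\sum_z\|X_z\|_1$. The collision property cancels the cross terms in the 2-norm, so $\mathbb E_f\sum_o\|X'_{f,o}\|_2^2\le\sum_z\|X_z\|_2^2$. By Riesz--Thorin interpolation the map has norm at most 2 between the corresponding $\alpha$-norms. Now take $X_z=\sigma^{-\beta/2}\rho_z\sigma^{-\beta/2}$. H\"older's inequality gives
\[
\sum_o\|\sigma^{\beta/2}X'_{f,o}\sigma^{\beta/2}\|_1\le2^{\beta\ell}\Big(\sum_o\|X'_{f,o}\|_\alpha^\alpha\Big)^{1/\alpha},
\]
and averaging over $f$, with concavity of the root, finishes the proof.
\end{proof}

We bound $\mathcal N_\sigma$ with a weighted form of the R\'enyi uncertainty relation \cite{CBTW}, proved by the interpolation method of Ref.~\cite{Beigi}. It is convenient to write a pure state of $ABE$ as an operator $Y$ from $E$ to $AB$. An outcome with POVM element $P$ then leaves Eve with $Y^\dagger PY$, up to a transposition that changes no norm.

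\begin{Lemma}\label{eur}
Let $\{P_z\}$ be a finite POVM. Let $W>0$ be bounded with bounded inverse, and suppose that $\sqrt{P_z}\,W\sqrt{P_z}\le1$ for all $z$. For any $Y\neq0$, the family $\rho_z=Y^\dagger P_zY$ satisfies
\begin{equation}
\mathcal N_\sigma(\rho)\le\tr(Y^\dagger W^{-\beta}Y)
\end{equation}
for some $\sigma$.
\end{Lemma}

\begin{proof}
Scale $Y$ so that $\sigma:=Y^\dagger W^{-\beta}Y$ has unit trace, and restrict $E$ to its support. Then $W^{-\beta/2}Y=V\sigma^{1/2}$ for an isometry $V$. The function
\[
J(\theta)=\bigoplus_z\sqrt{P_z}\,W^{\theta/2}\,V\sigma^{(1-\theta)/2}
\]
is bounded and analytic on the strip $0\le\operatorname{Re}\theta\le1$. On $\operatorname{Re}\theta=0$ we have $\|J\|_2^2=\tr\sigma=1$. On $\operatorname{Re}\theta=1$ we have $\|J\|_\infty\le\max_z\|\sqrt{P_z}W^{1/2}\|_\infty\le1$. Since $1/(2\alpha)=(1-\beta)/2$, the three-lines theorem for Schatten norms \cite{Beigi,Simon} gives $\|J(\beta)\|_{2\alpha}\le1$. Finally $J(\beta)=\bigoplus_z\sqrt{P_z}\,Y\sigma^{-\beta/2}$, so $\|J(\beta)\|_{2\alpha}^2=\mathcal N_\sigma(\rho)$.
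\end{proof}

The task is now to find a $W$ for the key frames whose inverse moment is controlled by the public record.

\subsection{Time-frequency measurement uncertainty relation}

A receiver consists of passive linear optics and threshold detectors, and acts separately on each frame. Let $\mathcal H$ be the single-photon space of a frame, which may be infinite dimensional. A photon is detected in key bin $z$ with POVM element $K_z$ and in test bin $x$ with element $L_x$. It is missed with element $1-K-L$, where $K=\sum_zK_z$ and $L=\sum_xL_x$. The input is any state on the Fock space over $\mathcal H$. Linear optics applies the same isometry to each photon, so $m$ photons are measured by the $m$-fold tensor power of this POVM, restricted to the symmetric subspace.

Dark counts are independent of the light, of other frames and of the other receiver. Their probability per frame in the test arms is at most $d_A$ and $d_B$. No bound is needed for the key arms.

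\begin{Assumption}\label{A1}
The receivers satisfy $L^A\le\lambda_AK^A$ and $L^B\le\lambda_BK^B$ for known $\lambda_A,\lambda_B>0$.
\end{Assumption}

We assume nothing else about Bob. For Alice we need an overlap bound, which we state using Douglas' lemma \cite{Douglas}: if $E_j\ge0$ and $\sum_jE_j\le M$, then $E_j=\sqrt M\hat E_j\sqrt M$ with $\hat E_j\ge0$ and $\sum_j\hat E_j\le1$. If $\sum_jE_j=M$, the $\hat E_j$ can be taken to form a POVM. On the support of Alice's $K$ we may therefore write
\begin{equation}
K_z=\sqrt K P_z\sqrt K,\qquad L_x=\lambda_A\sqrt K Q_x\sqrt K,
\end{equation}
with $\sum_zP_z=1$ and $Q:=\sum_xQ_x\le1$.

\begin{Assumption}\label{A2}
Alice's receiver satisfies $(1+\lambda_A)K\le1$, and $\|\sqrt{P_z}\,Q_x\sqrt{P_z}\|_\infty\le c$ for all $x$ and $z$.
\end{Assumption}

The out-of-range element $1-Q$, whose overlap with $P_z$ is close to one, does not enter $c$. Both assumptions can be met without a shutter or modulator.

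\begin{Lemma}\label{device}
Let the key arm detect a photon anywhere in the frame $[0,T_f)$ with overall probability $\eta_K$, in time bins of width $\delta_t$. Let the test arm be time invariant, with impulse response $h_x$ to port $x$ supported in $[0,T_m]$. Suppose its transfer functions obey $\sum_x|\tilde h_x(\omega)|^2\le\eta_T\le1-\eta_K$ for all $\omega$. Accept test clicks only during $[T_m,T_f)$. Then the receiver responds only to the modes of its own frame, and both assumptions hold with
\begin{equation}
\lambda=\frac{\eta_T}{\eta_K},\quad c=\frac{\delta_t\delta_\omega}{2\pi},\quad
\delta_\omega:=\max_x\int\frac{|\tilde h_x(\omega)|^2}{\eta_T}\,d\omega .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Pi_f$ and $\Pi_g$ project onto the frame and the gate, and let $H_x$ be convolution with $h_x$. Then $K=\eta_K\Pi_f$ and $L_x=H_x^\dagger\Pi_gH_x$. The output at time $t$ depends only on the input in $[t-T_m,t]$, so $\Pi_gH_x=\Pi_gH_x\Pi_f$. Hence $L=\Pi_fL\Pi_f\le\eta_T\Pi_f=\lambda K$. Also $(1+\lambda)K\le\eta_K+\eta_T\le1$. Here $P_z$ projects onto a time bin and $Q_x=L_x/\eta_T$, so
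\[
\|P_zQ_xP_z\|_\infty\le\frac{\tr(P_zH_x^\dagger H_xP_z)}{\eta_T}=\frac{\delta_t}{2\pi}\int\frac{|\tilde h_x|^2}{\eta_T}\,d\omega .\qedhere
\]
\end{proof}

In a single-pass grating spectrometer, $T_m$ is set by the largest path difference. The constants $\lambda$ and $c$ follow from intensity transmission curves, with no phase information and no lower bound on the test efficiency.

The lemma also covers dispersive frequency-to-time conversion \cite{Mower} with a response $h$ of finite duration. If $x$ labels an output time bin of width $\delta'$, the squared Hilbert--Schmidt norm of the kernel between the two bins gives $c=\delta_t\delta'\sup|h|^2/\eta_T$. This holds at finite dispersion, where the original analysis is known to overestimate the key \cite{Shlosberg}. There is no conflict with Ref.~\cite{BL}, whose spectrometer accepts light at all times and so violates Assumption~\ref{A1}.

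Eve might try to restore missing test clicks by sending bright pulses. The next lemma shows that she cannot. It is the reason why step 1 gives priority to the key arm.

\begin{Lemma}\label{dom}
Let $\bK^\circ$ and $\bT^\circ$ be the Fock-space POVM elements of the results $\sK$ and $\sT$ when no dark count occurs. If $L\le\lambda K$, then $\bT^\circ\le\lambda\bK^\circ$.
\end{Lemma}

\begin{proof}
Both vanish on the vacuum. Put $R=1-K$, so that $0\le R-L\le1$. On $m\geq1$ photons, two telescoping sums give
\begin{align}
\bT^\circ&=R^{\otimes m}-(R-L)^{\otimes m}\nn\\
&=\sum_{j=1}^mR^{\otimes(j-1)}\otimes L\otimes(R-L)^{\otimes(m-j)}\nn\\
&\le\lambda\sum_{j=1}^mR^{\otimes(j-1)}\otimes K\otimes1^{\otimes(m-j)}\nn\\
&=\lambda(1-R^{\otimes m})=\lambda\bK^\circ .
\end{align}
The inequality survives restriction to the symmetric subspace. It does not require $K$ and $L$ to commute.
\end{proof}

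Let $\bK^A,\bT^A_x,\bK^B,\bT^B_y$ be the full POVM elements, with dark counts included. We drop a label to denote the sum over it. Let $\nu_A$ and $\nu_B$ be the probabilities of no dark count in a receiver. For Bob, put $\bG_y=\nu_B\bT_y^\circ/\lambda_B$. We have $\bK^B\ge\nu_B\bK^\circ$, and any dark count in a $\sT$ frame lies in the test arm. Lemma~\ref{dom} therefore gives
\begin{equation}\label{bob}
\bT^B_y=\lambda_B\bG_y+\bD^B_y,\qquad\bG\le\bK^B,\qquad\bD^B\le d_B,
\end{equation}
with all operators positive. By Douglas' lemma, $\bG_y=\sqrt{\bK^B}\,\hat G_y\sqrt{\bK^B}$ with $\hat G:=\sum_y\hat G_y\le1$. Thus $\{\hat G_y,1-\hat G\}$ is a measurement that Bob could have made on his \emph{key} frames, and its conclusive outcomes occur in fixed proportion to his real test clicks.

For Alice, put $p=1/(1+\lambda_A)$ and $q=1-p$. Her receiver is equivalent to a loss with single-photon transmission operator $\sqrt{K/p}\le1$, followed by a receiver with elements $pP_z$ and $qQ_x$. We count this loss as part of Eve's state preparation, and count photons after it. On $m$ photons the remaining receiver has $\bK^\circ=1-q^m$ and $\bT^\circ\le q^m$. For $m\ge2$,
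\begin{equation}
\frac{q^m}{1-q^m}\le\frac{q^2}{1-q^2}=\kappa\lambda_A,\qquad\kappa:=\frac{\lambda_A}{1+2\lambda_A}.
\end{equation}

Call a frame \emph{clean} if Alice has exactly one photon and no dark count. Split $\bK^A=\bK_1+\bK_2$, where the clean part $\bK_1$ is $\nu_Ap$ times the single-photon projector. Separating the clean, multi-photon and dark-count contributions to her test results gives
\begin{gather}
\bT^A_x=\lambda_A\bK_1Q_x+\bR_x+\bD^A_x,\nn\\
\bR\le\kappa\lambda_A\bK_2,\qquad\bD^A\le d_A,\label{alice}
\end{gather}
again with all operators positive.

Now choose weights $w(x,y)\ge0$, large for well correlated labels, and let $w_*$ be the largest. Choose a constant
\begin{equation}\label{C}
C\ge\max\Big\{c\max_y\sum_xw(x,y),\ (1+w_*)^\kappa-1\Big\}.
\end{equation}
On Alice's single-photon space and Bob's whole Fock space, define
\begin{equation}\label{W}
W=\sum_y\frac{1+\sum_xw(x,y)Q_x}{1+C}\otimes\hat G_y+1\otimes(1-\hat G).
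\end{equation}
This operator is bounded and $W\ge1/(1+C)$. By Assumption~\ref{A2} and (\ref{C}), conjugating each fraction by $\sqrt{P_z}$ gives an operator no larger than 1. Hence
\begin{equation}\label{kraft}
(\sqrt{P_z}\otimes1)\,W\,(\sqrt{P_z}\otimes1)\le1,
\end{equation}
which is the hypothesis of Lemma~\ref{eur}.

\subsection{Finite-size key length}

Put $g=(1+C)^\beta$ and $s(x,y)=1-[1+w(x,y)]^{-\beta}$, and let $s_*$ be the largest value of $s$. To each entry $v$ assign the factor $r(v)=1+r_+(v)-r_-(v)$, where
\begin{align}
r_+&=\frac{g\,s(x,y)}{\lambda_A\lambda_B}\,[\sT\sT],\nn\\
r_-&=\frac{g-1}{\lambda_B}\,[\sK\sT]+\frac{g\,s_*}{\lambda_A\lambda_B}\big(d_B[\sT_A]+d_A[\sT_B]\big).\label{r}
\end{align}
Here $[\sT\sT]$ and $[\sK\sT]$ indicate the pair of results, and $[\sT_A]$ indicates that Alice announced $\sT$, whatever Bob announced; likewise $[\sT_B]$. Correlated test coincidences earn credit, while $\sK\sT$ frames and possible dark counts are charged. We require $r>0$ for every entry, which holds for small enough $\beta$.

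For the analysis, refine the entry $\sK\sK$ by stating whether the frame is clean. Let $\bM_v$ be the POVM element of a refined entry. Set $W_v=W$ for clean $\sK\sK$ frames, where $\bM_v=\bK_1\otimes\bK^B$, and $W_v=1$ otherwise.

\begin{Lemma}\label{frame}
$\displaystyle\Theta:=\sum_vr(v)\sqrt{\bM_v}\,W_v^{-\beta}\sqrt{\bM_v}\le1$.
\end{Lemma}

\begin{proof}
Since $r=1$ on $\sK\sK$ entries and $\sum_v\bM_v=1$, we have $\Theta-1=\Theta_0+\Theta_+-\Theta_-$. Here $\Theta_\pm=\sum_vr_\pm(v)\bM_v$, and $\Theta_0=\sqrt{\bM_v}(W^{-\beta}-1)\sqrt{\bM_v}$ for the clean $\sK\sK$ entry. Abbreviate
\begin{align*}
\Xi&=g\sum_{x,y}s(x,y)\,\bK_1Q_x\otimes\bG_y,\\
\Omega&=\frac{gs_*}{\lambda_A\lambda_B}\big(d_B\,\bT^A\otimes1+d_A\,1\otimes\bT^B\big).
\end{align*}

The operator $W$ assigns the values $(1+w)/(1+C)$, $1/(1+C)$ and $1$ to the POVM with elements $Q_x\otimes\hat G_y$, $(1-Q)\otimes\hat G$ and $1\otimes(1-\hat G)$. The function $t^{-\beta}$ is operator convex, so Jensen's operator inequality \cite{HP} gives
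\[
W^{-\beta}\le1+(g-1)\,1\otimes\hat G-g\sum_{x,y}s(x,y)\,Q_x\otimes\hat G_y .
\]
Therefore
\begin{equation}\label{t0}
\Theta_0\le(g-1)\bK_1\otimes\bG-\Xi .
\end{equation}

Next, (\ref{bob}) and (\ref{alice}) give
\begin{align*}
\bT^A_x\otimes\bT^B_y\le{}&(\lambda_A\bK_1Q_x+\bR_x)\otimes\lambda_B\bG_y\\
&+\bD^A_x\otimes\bT^B_y+\bT^A_x\otimes\bD^B_y .
\end{align*}
Multiply by $gs(x,y)/(\lambda_A\lambda_B)$ and sum, using $s\le s_*$ in the terms containing $\bR$ or $\bD$. This yields
\begin{equation}\label{tp}
\Theta_+\le\Xi+g\kappa s_*\,\bK_2\otimes\bG+\Omega .
\end{equation}
Finally, $\bT^B\ge\lambda_B\bG$ implies
\begin{equation}\label{tm}
\Theta_-\ge(g-1)(\bK_1+\bK_2)\otimes\bG+\Omega .
\end{equation}
Combining (\ref{t0})--(\ref{tm}),
\[
\Theta-1\le(g\kappa s_*-g+1)\,\bK_2\otimes\bG .
\]
By concavity of $1-e^{-t}$ and (\ref{C}), $\kappa s_*\le1-(1+w_*)^{-\kappa\beta}\le1-1/g$. The coefficient is therefore not positive.
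\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
Let the receivers satisfy Assumptions~\ref{A1} and \ref{A2}. Before the run, fix $\beta\in(0,\frac12]$, weights $w$ and a constant $C$ obeying (\ref{C}), such that $r>0$. Then for every state of the $N$ frames and Eve, the protocol with key length
\begin{equation}\label{key}
\ell=\Big\lfloor\frac1\beta\sum_{i=1}^N\log r(v_i)-\frac1\beta\log\frac1{\epsilon_s}\Big\rfloor-l_{\rm EC}-\Big\lceil\log\frac1{\epsilon_c}\Big\rceil
\end{equation}
is $\epsilon_c$-correct and $\epsilon_s$-secret.
\end{Theorem}

\begin{proof}
Give Eve a purification and the refined record, which cannot decrease $\Delta$. Pure states of finite Schmidt rank are dense and $\Delta$ is continuous in the state, so we may take $E$ finite dimensional. Represent the state by $Y$, with $\tr Y^\dagger Y=1$.

Fix a refined record $\bv$ of nonzero probability with $\ell\ge1$. Put $Y_\bv=(\bigotimes_i\sqrt{\bM_{v_i}})Y$ and $W_\bv=\bigotimes_iW_{v_i}$. Eve's state together with the raw key $\mathbf z$ is $\rho_{\mathbf z}=Y_\bv^\dagger P_{\mathbf z}Y_\bv$ for a product POVM $\{P_{\mathbf z}\}$. Its factors are $P_z\otimes1$ on clean $\sK\sK$ frames, are supplied by Douglas' lemma on the other $\sK\sK$ frames, and are trivial elsewhere. By (\ref{kraft}), $\sqrt{P_{\mathbf z}}W_\bv\sqrt{P_{\mathbf z}}\le1$. Lemma~\ref{eur} then provides $\sigma$ with
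\[
\mathcal N_\sigma(\rho)\le\tr(Y_\bv^\dagger W_\bv^{-\beta}Y_\bv).
\]

Fix the randomness used in step 3. Alice's message is then a function of $\mathbf z$ with at most $2^k$ values, where $k=l_{\rm EC}+\lceil\log(1/\epsilon_c)\rceil$. Restricting to the event that Bob's check passes replaces each $\rho_{\mathbf z}$ by a smaller positive operator. Let $\mathcal N_j$ be the value of $\mathcal N_\sigma$ on the part with message $j$ that passes. Then $\sum_j\mathcal N_j^\alpha\le\mathcal N_\sigma(\rho)^\alpha$, and H\"older's inequality gives $\sum_j\mathcal N_j\le2^{\beta k}\mathcal N_\sigma(\rho)$.

Applying Lemma~\ref{hash} to each part, the record $\bv$ contributes at most $2^{\beta(\ell+k)}\mathcal N_\sigma(\rho)$ to $\Delta$. By (\ref{key}), $2^{\beta(\ell+k)}\le\epsilon_s\prod_ir(v_i)$. Records with $\ell\le0$ contribute nothing. Since $r>0$, we may sum the bound over all records:
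\begin{align*}
\Delta&\le\epsilon_s\sum_\bv\prod_ir(v_i)\,\tr(Y_\bv^\dagger W_\bv^{-\beta}Y_\bv)\\
&=\epsilon_s\tr(Y^\dagger\Theta^{\otimes N}Y)\le\epsilon_s,
\end{align*}
where the last step is Lemma~\ref{frame}.
\end{proof}

Apart from the dark-count term, a frame without a coincidence has $r=1$ and drops out of (\ref{key}). This is what makes the bound loss tolerant.

\subsection{Decoy state analysis}

Theorem~\ref{main} needs no decoy states, but they can be added when Alice owns the source. Suppose her system is a direct sum of sectors $n=0,1,\dots$, her measurement is block diagonal, and the block $n=1$ is a receiver as above. Suppose she also announces an intensity $\mu$ which, given $n$, is drawn from $p_{\mu|n}$ independently of everything else.

This is the source model of Ref.~\cite{WBN}, with $n$ the number of pairs. After the usual source replacement, it also describes a phase-randomised laser that sends uniformly chosen elements of two orthonormal bases of one finite mode space. In that case $\sK$ and $\sT$ denote Alice's basis, $\lambda_A$ is the ratio of her test and key basis probabilities, and $d_A=0$.

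\begin{Corollary}\label{decoy}
Let the real numbers $u_\mu^\pm$ satisfy
\begin{equation}
\sum_\mu p_{\mu|n}u_\mu^-\le[n=1]\le\sum_\mu p_{\mu|n}u_\mu^+
\end{equation}
for all $n$. Then Theorem~\ref{main} holds with $r=1+u_\mu^-r_+-u_\mu^+r_-$, provided this is always positive.
\end{Corollary}

\begin{proof}
Add $n$ to the refined entry and set $W_v=1$ for $n\ne1$. The average of the new factor over $\mu$ is at most 1 when $n\ne1$, and at most the old factor when $n=1$. Hence $\Theta\le1$ in every sector, and the proof of Theorem~\ref{main} applies unchanged.
\end{proof}

The standard linear bounds on single-photon counts \cite{Lim,WBN} supply such coefficients. For receivers obeying Assumption~\ref{A1}, this gives a finite-size counterpart of Ref.~\cite{Grasselli} that holds against arbitrary attacks and needs no tunable beam splitter.

\subsection{Asymptotic rate and optimality}

Return to Theorem~\ref{main} and take $d_A=d_B=0$. Suppose the relative frequencies of the entries tend to $P_{\sK\sK}>0$, $P_{\sK\sT}>0$ and $P_{\sT\sT}(x,y)$. Label the test bins by integers or by residues, and define
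\begin{equation}
\xi=\frac{P_{\sK\sT}}{\lambda_BP_{\sK\sK}},\qquad
\pi_j=\sum_{x-y=j}\frac{P_{\sT\sT}(x,y)}{\lambda_AP_{\sK\sT}} .
\end{equation}
Thus $1-\xi$ is the fraction of Bob's test clicks that are missing. Let the syndrome use $b$ bits per $\sK\sK$ frame. As $\beta\to0$, the score $\beta^{-1}\log r$ tends to $\log(1+w)/(\lambda_A\lambda_B)$ on $\sT\sT$ frames and to $-\log(1+C)/\lambda_B$ on $\sK\sT$ frames. With $w(x,y)=w_{x-y}$ and $\beta=N^{-1/2}$ we obtain
\begin{gather}
\ell/N\to P_{\sK\sK}(\xi\Gamma-b),\nn\\
\Gamma=\sum_j\pi_j\log(1+w_j)-\log(1+C).\label{rate}
\end{gather}

Two choices of weights give closed forms. First, let $F=\pi_0\in(c,1)$. Take $1+w_0=F(1-c)/[c(1-F)]$, all other weights zero, and $1+C=(1-c)/(1-F)$. Condition (\ref{C}) holds if $(F/c)^\kappa\le(1+C)^{1-\kappa}$, and then
\begin{equation}\label{binary}
\Gamma=F\log\frac Fc+(1-F)\log\frac{1-F}{1-c}.
\end{equation}

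Second, suppose $\sum_j\pi_j=1$. Take $w_j=C\pi_j/c$, which satisfies (\ref{C}) for large $C$ because $\kappa<1$. Letting $C\to\infty$ gives
\begin{equation}\label{shannon}
\Gamma\to\log(1/c)-H(\pi),
\end{equation}
where $H$ is the Shannon entropy. The corresponding single-photon term in Ref.~\cite{WBN} is $\log(1/c)-\log\gamma(\bar d)$, with $\bar d=\sum_j|j|\pi_j$. Their $\log\gamma(\bar d)$ is the entropy of the two-sided geometric distribution, which is the largest possible at that mean distance. So when no clicks are missing, closing the loophole costs nothing in this term. When Bob's clicks are missing, the factor $\xi$ cannot be improved.

\begin{Proposition}
Let $M\ge2$ and $\xi\in(0,1]$, and let $\pi$ be a probability distribution on $\mathbb Z_M$. There are receivers satisfying both assumptions with $c=1/M$, and an attack producing these values of $\xi$ and $\pi$ with identical raw keys, for which no public discussion extracts asymptotically more than $\xi[\log M-H(\pi)]$ secret bits per raw key symbol.
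\end{Proposition}

\begin{proof}
Let $P_z$ and $Q_x$ project onto the standard and Fourier bases of $\mathbb C^M$. Give Bob the modes $\mathbb C^M\oplus\mathbb C^M$ and a beam splitter of ratio $1:\lambda_B$. His key arm reads $z$ on both copies. His test arm measures the complex conjugate Fourier basis on the first copy and is blind to the second. With probability $\xi$, Eve uses the first copy and prepares
\[
\frac1{\sqrt M}\sum_{j,z}\sqrt{\pi_j}\,e^{2\pi ijz/M}\ket z_A\ket z_B\ket j_E .
\]
Here $x-y$ has distribution $\pi$. Eve's states given $z$ are pure and average to $\operatorname{diag}(\pi)$, so $H(Z|E)=\log M-H(\pi)$. Otherwise she draws $z$ uniformly, records it, and sends $\ket z\ket z$ using the second copy. The statistics are as claimed, and
\[
I(Z_A:Z_B|E)=H(Z_A|E)=\xi[\log M-H(\pi)].
\]
This conditional mutual information is an upper bound on the distillable key \cite{Christandl}.
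\end{proof}

The second copy plays the role of the out-of-range photons in the attack of Ref.~\cite{Nunn}. The proposition shows that (\ref{rate}) with (\ref{shannon}) is optimal for $c=1/M$ and $b=0$. Taking $\pi$ uniform away from zero shows the same for (\ref{binary}).

The approach to the limit is also fast. Fix $\lambda_A$ and $\lambda_B$, and put $U=\log(1+\max\{w_*,C\})$. For small $\beta U$, each score differs from its limit by $O(\beta U^2)$. If about $n$ frames of type $\sK\sT$ or $\sT\sT$ are expected, the choice $\beta=U^{-1}\sqrt{\log(1/\epsilon_s)/n}$ costs $O(U\sqrt{n\log(1/\epsilon_s)})$ bits in total. For (\ref{binary}) at fixed $F$ we have $U=O(\log(1/c))$. In Ref.~\cite{WBN}, by contrast, the statistical correction to $\bar d$ is proportional to the number of test bins.

\section{Numerical Evaluation}

We evaluate (\ref{key}) at bounds on the expected counts of an honest run. All figures follow by direct arithmetic from the formulas below; no simulation is involved.

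We take the parameters of Ref.~\cite{WBN}. The Gaussian biphoton has coherence time $0.5$\,ns and correlation time $20$\,ps. The bins have widths $\delta_t=60$\,ps and $\delta_\omega=5\times10^9\,\mathrm s^{-1}$. The detector efficiency is $0.93$, the fibre loses $0.2$\,dB/km, and the reconciliation efficiency is $0.94$. We use their dark-count probability $d=6\times10^{-7}$ for each arm and frame, and set $\epsilon_s=\epsilon_c=10^{-10}$.

For comparison we also keep their frame length (196 time bins) and spectral range, which make truncation of the honest state negligible, and their idealisation of rectangular frequency bins. Restricted to the modes of a frame, these bins satisfy our assumptions by the trace bound in Lemma~\ref{device}, with $c<0.0478$. A real spectrometer would have smoother bins and hence different values of $\pi_j$. Both beam splitters are balanced, so $\lambda_A=\lambda_B=1$ and $\kappa=1/3$.

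Choose $w_0=99$, $w_{\pm1}=9$, all other weights zero, $C=5.6$ and $\beta=0.015$. Condition (\ref{C}) holds because $117c<5.6$ and $100^{1/3}<6.6$. Theorem~\ref{main} gives
\begin{align}
\ell\ge{}&6.387\,n_0+3.301\,n_1-2.802\,n_{\sK\sT}\nn\\
&-4\times10^{-6}\,n_\sT-l_{\rm EC}-2250 .\label{lin}
\end{align}
Here $n_j$ counts $\sT\sT$ frames with $|x-y|=j$, $n_{\sK\sT}$ counts $\sK\sT$ frames, and $n_\sT$ counts all announcements of $\sT$.

Place the source at Alice and let it emit a Poissonian number of independent pairs with mean $\mu=0.02$. At a distance of $L_{\rm km}$ kilometres, the detection probabilities per arm are $\eta_A=0.465$ and $\eta_B=0.465\times10^{-0.02L_{\rm km}}$. Put
\begin{equation}
\bar n=N\mu\eta_A\eta_B,\qquad a=\frac{(\mu\eta_A+d)(\mu\eta_B+d)}{\mu\eta_A\eta_B}.
\end{equation}
A coincidence comes either from one pair or from two separate causes. The expected numbers of $\sK\sK$ and $\sK\sT$ frames are therefore each at most $\bar n(1+a)$.

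The frequency sum has standard deviation $10^9\,\mathrm s^{-1}$, or $0.2$ bins, and the marginals are much wider than a bin. With Bob's bins numbered in reverse, a pair has mean bin distance $0.2\sqrt{2/\pi}\approx0.1596$. It gives $|x-y|=0$ and $1$ with probabilities at least $0.840$ and $0.159$. We credit only frames with no other detection or dark count. For $L_{\rm km}\ge140$ this retains a fraction at least $e^{-2\mu(\eta_A+\eta_B)}(1-d)^4>0.9815$. The first two terms of (\ref{lin}) then total at least $5.780\,\bar n$.

For a single pair, the time bins differ by $0$ and $\pm1$ with probabilities about $0.734$ and $0.133$ each, and the difference has entropy below $1.11$ bits. Multiple clicks are resolved by a uniformly random choice, so Alice's symbol has entropy about $5.11$ bits. Accidental coincidences make up a fraction of at most about $a$ of the raw key, and we treat them as completely random. The leakage model $H(Z_A)-0.94\,I(Z_A:Z_B)$ of Ref.~\cite{WBN} is then covered by
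\begin{align}
b={}&0.94\,[h_2(a)+a\log196+1.11(1-a)]\nn\\
&+0.06\times5.11
\end{align}
bits per symbol, where $h_2$ is the binary entropy. Substituting in (\ref{lin}),
\begin{align}
\ell\ge{}&\bar n\,[5.780-(2.802+b)(1+a)]\nn\\
&-3.8\times10^{-8}N-2250 .\label{eval}
\end{align}

\begin{table}[htb]
\caption{Key lengths from (\ref{eval}). The values of $a$ and $b$ are rounded up and the results are rounded down. The last column is the photon information efficiency (PIE), in secret bits per $\sK\sK$ coincidence.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
km & $N$ & $\bar n$ & $a$ & $b$ & $\ell$ & PIE\\
\hline
140 & $10^{9}$ & 6\,853 & 0.021 & 1.62 & $6.3\times10^3$ & 0.90\\
140 & $10^{11}$ & 685\,300 & 0.021 & 1.62 & $8.6\times10^5$ & 1.22\\
200 & $10^{11}$ & 43\,245 & 0.033 & 1.75 & $4.0\times10^4$ & 0.89\\
220 & $10^{11}$ & 17\,216 & 0.053 & 1.96 & $7.1\times10^3$ & 0.39
\end{tabular}
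\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results. With a trusted source and the range loophole open, Ref.~\cite{WBN} reports key to about 40\,km for $N=10^9$ and to almost 140\,km for $N=10^{11}$. In the second case its PIE exceeds one up to about 90\,km. Here, with an untrusted source and the loophole closed, 140\,km is reached with a hundred times fewer pulses. For $N=10^{11}$ the PIE still exceeds one at 140\,km, and key remains at 220\,km. Raising each $\lambda$ by 1\% as a calibration margin costs less than $0.1$ bit per coincidence.

These parameters were chosen for reach and have not been optimised. Our pump is weaker than that of Ref.~\cite{WBN}, and we do not claim a higher rate per pulse at short distances.

\section{Conclusions}

We have given a composable finite-size security proof for TFQKD that closes the measurement range loophole and remains loss tolerant. It allows Eve to prepare any multimode state with any number of photons. The receivers enter only through two sensitivity ratios, one overlap and two dark-count bounds. An explicit attack shows that the asymptotic penalty for Bob's missing test clicks is the smallest possible.

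Some limitations remain. Assumption~\ref{A1} must hold for every mode that can reach the detectors, so it has to be verified beyond the band used by the honest source. We have assumed linear optics and memoryless detectors, which excludes dead time, afterpulsing and blinding. The methods of Ref.~\cite{Wang} may help with the first two. Finally, a spectrometer with an infinite response tail couples different frames, and Theorem~\ref{main} does not cover it as stated. Treating such tails without a bound on the input energy is a natural next problem.

\end{document}
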